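\documentclass[aps,pra,amsfonts,amssymb,amsmath,nofootinbib,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Complete Characterization of the Largest Maskable Sets of Qudit States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest sets of $d$-level states that can be masked in the correlations of two systems of arbitrary finite size.
A maskable set of density matrices has affine dimension at most $d^2-d$, and the bound is reached only by fixing the diagonal in some basis.
This answers a question left open in [Phys. Rev. Lett. 126, 170505 (2021)] and proves a conjecture made in [Phys. Rev. Research 3, 033176 (2021)].
A maskable set of pure states has real dimension at most $d-1$.
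We find all sets that reach this bound: they are built from five kinds of blocks, corresponding to the simple special Euclidean Jordan algebras, and each has an explicit unitary masker.
For $d=2$ they are the circles on the Bloch sphere.
Sharp bounds are also given for non-isometric linear operators, and maskability of an arbitrary finite set is shown to be undecidable.
\end{abstract}

\maketitle

\emph{Introduction.}
An unknown quantum state can be neither cloned \cite{WZ} nor hidden entirely in correlations \cite{BP}.
Modi \emph{et al.} \cite{Modi} added the no-masking theorem: no unitary encoding into two systems makes both reduced states independent of an arbitrary input.
They also observed that states differing only in the phases of their amplitudes can be masked, which raises the question of how large a maskable set can be.
Liang, Li and Fei \cite{LLF} settled it for qubits. The largest maskable sets are the circles on the Bloch sphere, and every circle is maskable (see also \cite{DH}).

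Much less is known for $d\geq3$.
Ding and Hu \cite{DH} found maskable sets that lie in no single phase family, and Zhu \cite{Zhu} showed that all real states can be masked.
On the negative side, maskable sets have measure zero \cite{LLFF,Zhu} and lie in a hyperplane of the state space \cite{Zhu,Liu}.
This bounds their dimension by $d^2-2$ for mixed states and by $2d-3$ for pure states.
Liu \emph{et al.} \cite{Liu} constructed sets of dimension $d^2-d$ for even $d$ and left open whether $d^2-2$ can be reached.
Zhu conjectured that the density matrices with a fixed positive diagonal form a maximal maskable set (Conjecture 1 of \cite{Zhu}).
More recent work has turned to the masking of channels \cite{HMC,BL,Mondal}.

In this letter we show that the exact bounds are $d^2-d$ and $d-1$, and we find every set that attains them, for every $d$.
The first bound rests on an inequality for the ranks of two complementary channels.
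The second rests on the fact that a maskable family of pure states has no complex tangent direction. When it is saturated, the curvature of the family forces a Jordan algebra structure on the Hilbert space.
Maskable sets of smaller dimension are not classified here. We prove that no algorithm recognizes all of them.

\emph{Linear operators and dimension of maskable sets.}
Let $\cH=\mathbb{C}^d$ with $d\geq2$, and let $\cH_A$, $\cH_B$ have any finite dimensions.
A nonzero linear operator $L:\cH\to\cH_A\otimes\cH_B$ defines the maps
$$
\Lambda_A(X)=\Tr_B(LXL^\dagger),\qquad \Lambda_B(X)=\Tr_A(LXL^\dagger).
$$
It masks a set of states if both maps are constant on the set.
A set is called \emph{maskable} if it is masked by an isometry $V$, that is, by a unitary acting on the input and a fixed pure ancilla.
It is \emph{maximal} if no strictly larger set of density matrices is maskable.

We write $\cM_L(\rho_0)$ for the set of density matrices with the same two outputs as $\rho_0$, and measure it by the dimension of its affine hull.
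We write $\Omega_L(\psi_0)\subseteq\mathbb{CP}^{d-1}$ for the set of pure states with the same outputs as $\psi_0$.
This is a real algebraic set, and its dimension is the largest real dimension of a smooth submanifold contained in it \cite{BCR}.
The unit vectors representing it form a set $\widehat\Omega_L(\psi_0)$ of one more dimension.

The input observables that can be read off from $A$ form the real vector space
\begin{equation}
\cS_A=\{L^\dagger(Y\otimes I)L:\ Y=Y^\dagger\},
\end{equation}
whose dimension is the rank of $\Lambda_A$. The space $\cS_B$ is defined in the same way.
With respect to the Hilbert--Schmidt product,
\begin{equation}\label{M}
\cM_L(\rho_0)=\{\rho:\ \rho-\rho_0\perp\cS_A+\cS_B\}.
\end{equation}
The no-masking theorem says that $\cS_A+\cS_B$ has dimension at least two.
The following theorem, proved in the Supplemental Material, gives the optimal statement.

\emph{Theorem 1.} For every isometry on $\mathbb{C}^d$,
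\begin{equation}\label{rank}
\dim\cS_A\cdot\dim\cS_B\geq d^2 .
\end{equation}
Hence $\dim(\cS_A+\cS_B)\geq d$. If $\dim(\cS_A+\cS_B)=d$, then $\cS_A$ and $\cS_B$ both equal the space of real diagonal matrices in some orthonormal basis.

For stabilizer codes (\ref{rank}) holds with equality, and is a form of the cleaning lemma \cite{BT,HP}.
Theorem 1 says that one half of this identity survives for arbitrary encodings.

Given an orthonormal basis $\{|j\rangle\}$ and a probability vector $p$, put
$$
\Delta(p)=\{\rho:\ \langle j|\rho|j\rangle=p_j \text{ for all } j\}.
$$
This set is masked by $|j\rangle\mapsto|jj\rangle$ \cite{Modi}. For a qubit it is a disk in the Bloch ball.

\emph{Theorem 2.} A maskable set has affine dimension at most $d^2-d$.
The maskable sets attaining this value are exactly the affinely spanning subsets of the sets $\Delta(p)$ with all $p_j>0$.

\emph{Proof.} The bound follows from (\ref{M}) and Theorem 1.
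If it is attained, then $\dim(\cS_A+\cS_B)=d$, and so $\cM_V(\rho_0)=\Delta(p)$ for some basis and some $p$.
If some $p_j$ vanishes, $\Delta(p)$ is supported on a proper subspace of $\cH$ and has dimension at most $(d-1)^2-1<d^2-d$.
If all $p_j>0$, the matrix $\mathrm{diag}(p)$ remains positive under small off-diagonal perturbations, so $\Delta(p)$ has dimension $d^2-d$. $\blacksquare$

Thus the value $d^2-2$ considered in \cite{Liu} is reached only by qubits.
Any maskable set containing a set $\Delta(p)$ of dimension $d^2-d$ must have the same affine hull, which proves Zhu's conjecture.

\emph{Corollary 1.} If all $p_j>0$, then $\Delta(p)$ is a maximal maskable set.
No $d^2-d+2$ linearly independent density matrices can be masked together.

We now turn to pure states, and identify the vector $\sum_{ab}M_{ab}|a\rangle|b\rangle$ with the matrix $M$.
Its reduced states are $MM^\dagger$ and $(M^\dagger M)^T$.
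The next lemma restates the Schmidt form of masked states used in \cite{LiJiang,DH}.
In it, $\cA$ denotes a finite-dimensional $C^*$-algebra with a faithful tracial state $\tau$ and inner product $\langle a,b\rangle=\tau(a^\dagger b)$.

\emph{Lemma 1.} Let $V$ be an isometry and let $\cH_0$ be the span of $\widehat\Omega_V(\psi_0)$.
There are $\cA$, $\tau$ and a linear isometry $\iota:\cH_0\to\cA$ with $\iota\psi_0=1$, such that $\psi\in\cH_0$ belongs to $\widehat\Omega_V(\psi_0)$ if and only if $\iota\psi$ is unitary.
Conversely, a set of unit vectors is maskable if some linear isometry from their span into some $\cA$ sends them all to unitaries.

\emph{Proof.} In Schmidt bases $V\psi_0=D^{1/2}$, where $D$ is a positive definite diagonal $n\times n$ matrix, padded with zeros.
A matrix $M$ has the same reduced states exactly when $MM^\dagger=M^\dagger M=D$.
Equivalently, $M=D^{1/2}u$ with $u$ an $n\times n$ unitary that commutes with $D$.
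Take for $\cA$ the commutant of $D$ in the $n\times n$ matrices, and set
\begin{equation}\label{iota}
\tau(a)=\Tr(Da),\qquad V\psi=D^{1/2}\,\iota\psi\quad(\psi\in\cH_0).
\end{equation}
Conversely, realize $\cA$ by block diagonal matrices, so that $\tau=\Tr(D\,\cdot)$ with $D>0$ central.
Then (\ref{iota}) defines a masker on the span, which extends to an isometry on $\cH$ after enlarging $A$ and $B$. $\blacksquare$

If a nonzero vector $v$ is tangent to the unitary group, then $iv$ is not.
A maskable family can therefore use at most half of the available directions.
This leads to the following theorem, proved in the Supplemental Material. As in \cite{LLF}, the operator need not be an isometry.

\emph{Theorem 3.} Let $L$ have rank $r\geq1$. If $r=d$, in particular if $L$ is an isometry, then
$$
\dim\Omega_L(\psi_0)\leq d-1,\qquad \dim\cM_L(\rho_0)\leq d^2-d .
$$
If $r<d$, the bounds are $2d-r-2$ and $d^2-r-1$, respectively. All four bounds are attained.

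\emph{Maskable sets and unitary maskers.}
To describe the sets of dimension $d-1$, we use five kinds of sets $\Sigma$ of unit vectors in an $m$-dimensional Hilbert space. Below, $n\geq3$ and $U$ is unitary.

(a) Phases: $m=1$ and $\Sigma=\{e^{i\theta}\}$.

(b) Real states: $m\geq3$ and $\Sigma=\{e^{i\theta}x:\ x\in\mathbb{R}^m,\ \|x\|=1\}$.

(c) Maximally entangled states of two bosons: $m=n(n+1)/2$ and $\Sigma=\{U/\sqrt n:\ U=U^T\}$, in the space of symmetric $n\times n$ matrices.

(d) Maximally entangled states of two distinguishable particles: $m=n^2$ and $\Sigma=\{U/\sqrt n\}$, in the space of all $n\times n$ matrices.

(e) Maximally entangled states of two fermions: $m=n(2n-1)$ and $\Sigma=\{U/\sqrt{2n}:\ U=-U^T\}$, in the space of antisymmetric $2n\times2n$ matrices.

Take an orthogonal decomposition $\cH=\bigoplus_k\cH_k$, a unitary copy $\Sigma_k\subset\cH_k$ of one of these sets for each $k$, and weights $p_k>0$ with sum one.
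We call the set of pure states represented by
\begin{equation}\label{jordan}
\Big\{\bigoplus_k\sqrt{p_k}\,\phi_k:\ \phi_k\in\Sigma_k\Big\}
\end{equation}
a \emph{Jordan set}. The phase families of \cite{Modi} are those with blocks of kind (a) only, and the real states of \cite{Zhu} form a single block of kind (b).

Each block has an isometry $V_k$ into $s_k\times s_k$ matrices that sends $\Sigma_k$ to maximally entangled states.
For (a) we take $s_k=1$, and for (c)--(e) the inclusion map.
For (b) we take Zhu's masker \cite{Zhu},
$$
V_k(x_0,\dots,x_{m-1})=\frac{1}{\sqrt{s_k}}\Big(x_0I+i\sum_{j\geq1}x_j\gamma_j\Big),
$$
where the $\gamma_j$ are pairwise anticommuting Hermitian unitaries. The block diagonal map
\begin{equation}\label{masker}
V\Big(\bigoplus_k\psi_k\Big)=\bigoplus_kV_k\psi_k
\end{equation}
is an isometry. On (\ref{jordan}) both of its reduced states equal $\bigoplus_kp_kI_{s_k}/s_k$, so every Jordan set is maskable.
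The main result for pure states is that there are no other examples of this dimension. The proof is in the Supplemental Material.

\emph{Theorem 4.} For an isometry $V$, the set $\Omega_V(\psi_0)$ has dimension $d-1$ if and only if it is a Jordan set.
An isometry that masks a Jordan set masks no further pure state together with it.

So a smooth family of $d-1$ real dimensions is maskable exactly when it lies in a Jordan set, and then (\ref{masker}) masks it.
For $d=2$ the only choice of block sizes is $1+1$, and we recover the circles of \cite{LLF}.
For $d=3$ the choices are $1+1+1$ and $3$.

\emph{Corollary 2.} A smooth surface of pure qutrit states is maskable if and only if, in some orthonormal basis, either the moduli of all amplitudes are constant on it or all its states are real.

For $d=4$ the block sizes are $1+1+1+1$, $1+3$ and $4$. Blocks of kinds (c), (d) and (e) first occur at $d=6$, $9$ and $15$.
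Every Jordan set also determines a maximal set of mixed states, as we prove in the Supplemental Material.

\emph{Theorem 5.} The density matrices in the affine hull of a Jordan set form a maximal maskable set.

A single block of kind (b) gives Zhu's theorem on the maximality of real density matrices \cite{Zhu}.
Blocks of kind (a) give a second proof of his conjecture.

\emph{Remark.} The sets $\Sigma$ are classical objects, namely Shilov boundaries of symmetric domains of tube type \cite{FK}. They are known in the geometry of totally real submanifolds \cite{NT}.
That the maximally entangled states fill exactly half of the dimensions was emphasized by Bengtsson \cite{Bengtsson}.
What Theorem 4 adds is that masking forces this structure.
One classical example is absent from the list: the $27$-dimensional octonionic block, whose algebra has no matrix representation.

By Lemma 1, a finite set is maskable exactly when its Gram matrix has the form $\tau(u_i^\dagger u_j)$ with unitaries $u_i$.
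Such matrices were studied in connection with Connes' embedding problem \cite{DJ,MR}.
Combining this observation with $\mathrm{MIP}^*=\mathrm{RE}$ \cite{MIP}, we prove in the Supplemental Material that no effective criterion covers all sets in all dimensions.

\emph{Theorem 6.} There is no algorithm that, given the Gram matrix of finitely many pure states with entries in $\mathbb{Q}+i\mathbb{Q}$, decides whether the states are maskable.

\emph{Applications of the maskers.}
Suppose that Alice encodes continuous parameters in a pure qudit state, and shares it between two receivers so that neither alone learns anything.
By Theorem 3 she can encode at most $d-1$ independent real parameters, however large the shares are.
Theorem 4 lists all optimal choices, and their costs differ widely.
The masker $|j\rangle\mapsto|jj\rangle$ uses shares of dimension $d$, and the real states need dimension at least $2^{\lfloor(d-1)/2\rfloor}$ \cite{Zhu}.
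A block of kind (d) needs only dimension $\sqrt d$, the least possible for two shares of equal size.

In the protocol of \cite{LLF}, Alice applies several maskers to copies of a qubit state, and three receivers recover it by comparing their reduced states.
By Theorem 1, the two reduced states of any qudit masker together reveal at least $d-1$ of the $d^2-1$ parameters of the input.
When $d$ is a prime power, Alice can apply $|j\rangle\mapsto|jj\rangle$ in each of $d+1$ mutually unbiased bases \cite{WF}.
Each masker then reveals exactly this minimum, and the $d+1$ receivers together determine the state.

Theorem 1 also applies to channel masking \cite{HMC}.
For a family of channels $\mathcal{E}_\lambda$ with output space $\mathbb{C}^d$, let $\mathcal{W}$ be the real span of all differences $\mathcal{E}_\lambda(\rho)-\mathcal{E}_\mu(\rho)$.
An isometry masks the family exactly when $\mathcal{W}\perp\cS_A+\cS_B$.
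Bai and Luo \cite{BL} showed that for $d=2$ such an isometry exists if and only if $\dim\mathcal{W}\leq2$.
For every $d$ we obtain the sharp necessary condition $\dim\mathcal{W}\leq d^2-d$.
At equality, the family is maskable if and only if $\mathcal{W}$ consists of the Hermitian matrices with zero diagonal in some basis.

\emph{Conclusion.}
We have found the largest dimensions of maskable sets of qudit states, $d^2-d$ for density matrices and $d-1$ for pure states, together with all sets that attain them.
The disks of the Bloch ball generalize to the sets with fixed diagonal, while the circles generalize to the larger class of Jordan sets.
All of these sets are masked by the explicit isometries above.
It remains open to describe the maskable sets of smaller dimension for a fixed $d\geq3$, a problem not ruled out by Theorem 6, and to find versions of the classification for approximate masking.

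\section*{Supplemental Material}

\emph{Proof of Theorem 1-}
Write $V|i\rangle$ as a matrix $M_i$, and put
$$
\alpha=\sum_iM_iM_i^\dagger=\Lambda_A(I),\quad \beta=\sum_iM_i^\dagger M_i=\Lambda_B(I)^T .
$$
Both have trace $d$. Restricting $A$ and $B$ to the supports changes neither $\cS_A$ nor $\cS_B$, so we may assume that $\alpha$ and $\beta$ are invertible. Define
$$
\begin{array}{l}
\Theta(X)=\alpha^{-1/2}\Lambda_A(X)\alpha^{-1/2},\\[1mm]
\Phi_A(X)=V^\dagger(\Theta(X)\otimes I)V .
\end{array}
$$
The map $\Phi_A$ is $\Lambda_A$ followed by its Petz recovery map \cite{Petz,BK}. For Hermitian $X$ and $X'$,
$$
\Tr[X'\Phi_A(X)]=\Tr[\Lambda_A(X')\alpha^{-1/2}\Lambda_A(X)\alpha^{-1/2}].
$$
Hence $\Phi_A$ is a positive semidefinite operator on the real Hilbert space of Hermitian matrices. Its kernel is that of $\Lambda_A$, so its range is $\cS_A$.
We write $\mathrm{tr}\,\Phi_A$ for the sum of its eigenvalues, and bound this number from both sides.

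Let $X$ be Hermitian and $Y=\Theta(X)$.
Since $\Theta$ is unital and completely positive, Kadison's inequality gives $Y^2\leq\Theta(X^2)$.
Thus $\Tr(\alpha Y^2)\leq\Tr\Lambda_A(X^2)=\Tr X^2$, and in the Hilbert--Schmidt norm
$$
\begin{array}{l}
\|(Y\otimes I)V-VX\|_2^2\\[1mm]
\quad=\Tr(\alpha Y^2)-2\Tr[X\Phi_A(X)]+\Tr X^2\\[1mm]
\quad\leq2\Tr X^2-2\Tr[X\Phi_A(X)].
\end{array}\eqno(S1)
$$
So the eigenvalues of $\Phi_A$ lie in $[0,1]$, and
$$
\mathrm{tr}\,\Phi_A\leq\dim\cS_A .\eqno(S2)
$$

For the lower bound we compute the trace in the basis of matrix units. Using $\Lambda_A(|i\rangle\langle j|)=M_iM_j^\dagger$,
$$
\mathrm{tr}\,\Phi_A=\sum_{ij}\langle i|\Phi_A(|i\rangle\langle j|)|j\rangle=\Tr\,T^2,
$$
where $T=\sum_iM_i^\dagger\alpha^{-1/2}M_i$. Put
$$
a=\sum_i\|\alpha^{-1/4}M_i\beta^{1/4}\|_2^2,\quad b=\sum_i\|\alpha^{1/4}M_i\beta^{-1/4}\|_2^2 .
$$
Then $a=\Tr(T\beta^{1/2})$, and the Cauchy--Schwarz inequality gives $a^2\leq d\,\Tr\,T^2$. That is, $\mathrm{tr}\,\Phi_A\geq a^2/d$.
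Exchanging $A$ and $B$ transposes each $M_i$ and gives $\mathrm{tr}\,\Phi_B\geq b^2/d$.
By Cauchy--Schwarz again,
$$
d=\sum_i\Tr\big[(\alpha^{-1/4}M_i\beta^{1/4})^\dagger\,\alpha^{1/4}M_i\beta^{-1/4}\big]\leq\sqrt{ab}.
$$
(This step parallels the duality of conditional R\'enyi entropies \cite{TBH}.) Therefore
$$
\dim\cS_A\cdot\dim\cS_B\geq\mathrm{tr}\,\Phi_A\cdot\mathrm{tr}\,\Phi_B\geq\frac{a^2b^2}{d^2}\geq d^2 .\eqno(S3)
$$
In particular one of the two spaces has dimension at least $d$.

Now suppose that $\dim(\cS_A+\cS_B)=d$.
By (S3), $\cS_A$ and $\cS_B$ both have dimension $d$, so they coincide, and (S2) is an equality.
Then $\Phi_A(X)=X$ for every $X\in\cS_A$, and (S1) gives $VX=(Y\otimes I)V$.
For any $Z=V^\dagger(I\otimes Y')V\in\cS_B$, the product
$$
ZX=V^\dagger(Y\otimes Y')V
$$
is Hermitian, so $Z$ commutes with $X$.
Thus $\cS_A=\cS_B$ is a $d$-dimensional space of commuting Hermitian $d\times d$ matrices.
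In a common eigenbasis it is the space of all real diagonal matrices. $\blacksquare$

\emph{Proof of Theorem 3-}
First let $L=V$ be an isometry. In the notation of Lemma 1, put $W=\iota\cH_0$, and let $\mathsf{U}$ and $\cA_h$ be the sets of unitary and of Hermitian elements of $\cA$.
Then $\iota$ identifies $\widehat\Omega_V(\psi_0)$ with $W\cap\mathsf{U}$.
Let $\mathcal{N}\subseteq W\cap\mathsf{U}$ be a smooth submanifold, with tangent space $\mathcal{T}$ at a point $u$.
We have $\mathcal{T}\subseteq W$ and $\mathcal{T}\subseteq iu\cA_h$.
Since $\cA_h\cap i\cA_h=0$, it follows that $\mathcal{T}\cap i\mathcal{T}=0$. As $W$ is a complex subspace,
$$
\dim\mathcal{N}\leq\dim_{\mathbb{C}}W\leq d .\eqno(S4)
$$
So $\dim\widehat\Omega_V(\psi_0)\leq d$ and $\dim\Omega_V(\psi_0)\leq d-1$.
This argument and Theorem 1 are also valid for a one-dimensional input space.

In general write $L=VF$, where $F:\cH\to\mathbb{C}^r$ is surjective and $V$ is an isometry.
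Let $E$ be the set of $x\in\mathbb{C}^r$ for which $Vx$ has the same reduced matrices as $L\psi_0$.
This set is either $\{0\}$ or a multiple of a set $\widehat\Omega_V$, so $\dim E\leq r$.
The set $\widehat\Omega_L(\psi_0)$ consists of the unit vectors in $F^{-1}(E)$. If $r=d$, it has dimension at most $d$.
If $r<d$, each fibre over $E$ is empty, a point, or a sphere of dimension $2(d-r)-1$.
The dimension of a semialgebraic set is at most that of its image under a linear map plus the largest dimension of a fibre \cite{BCR}.
Hence $\dim\widehat\Omega_L(\psi_0)\leq2d-r-1$. Removing the global phase gives the two bounds for pure states.

The space $\cS_A+\cS_B$ of $L$ is the image of that of $V$ under the injective map $Z\mapsto F^\dagger ZF$.
By Theorem 1 it has dimension at least $r$.
If $r<d$, all its elements vanish on $\ker L$, so it does not contain $I$, and $\Tr\rho=1$ is one more independent constraint.
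Equation (\ref{M}) now gives the two bounds for mixed states.

All four bounds are attained by $L=\sum_{j=1}^r|jj\rangle\langle j|$, with $\psi_0=d^{-1/2}\sum_j|j\rangle$ and $\rho_0=I/d$.
Indeed, this operator constrains only the first $r$ diagonal entries of the input. $\blacksquare$

\emph{Proof of Theorem 4-}
We use three standard facts about finite-dimensional Euclidean (formally real) Jordan algebras.

(i) Each is a direct sum of simple ideals. The simple algebras are $\mathbb{R}$, the spin factors of dimension $m\geq3$, the Hermitian $n\times n$ matrices with $n\geq3$ over the reals, complex numbers or quaternions, and the Hermitian $3\times3$ octonionic matrices \cite{JNW,FK}.

(ii) The octonionic algebra does not embed in an associative algebra with the product $a\circ b=(ab+ba)/2$ \cite{Albert}.

(iii) On a simple algebra, a symmetric bilinear form with $\langle a\circ b,c\rangle=\langle a,b\circ c\rangle$ is unique up to a scalar (Proposition III.4.1 of \cite{FK}).

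Suppose that $\dim\Omega_V(\psi_0)=d-1$. Then $\widehat\Omega_V(\psi_0)$ contains a smooth submanifold $\mathcal{N}$ of dimension $d$.
The set $\Omega_V(\psi_0)$ is unchanged when $\psi_0$ is replaced by another of its points, so we may take $\psi_0\in\mathcal{N}$.
Apply Lemma 1. By (S4), $\cH_0=\cH$, so we identify $\cH$ with $W$ and $\psi_0$ with $1$.
The tangent space of $\mathcal{N}$ at $1$ is $iJ$, where $J\subseteq W\cap\cA_h$ has real dimension $d$. Counting dimensions gives
$$
W=J\oplus iJ,\qquad J=W\cap\cA_h .\eqno(S5)
$$
In particular $1\in J$, and $W$ is closed under adjoints.

For $h\in J$ choose a smooth curve in $\mathcal{N}$ of the form
$$
u(t)=1+ith+t^2w+O(t^3).
$$
The curve lies in the linear space $W$, so $w\in W$. The terms of order $t^2$ in $u(t)^\dagger u(t)=1$ give
$$
h^2=-(w+w^\dagger)\in J .\eqno(S6)
$$
By polarization $J$ is closed under $\circ$, so it is a Euclidean Jordan algebra.
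Its complexification $W$ is also closed under $\circ$, and hence contains all polynomials in any of its elements.
The spectral projections of a unitary $u\in W$ are Hermitian polynomials in $u$, so they lie in $J$, and $u=e^{ih}$ for some $h\in J$.
Conversely $e^{ih}\in W$ for every $h\in J$. We have thus determined the whole set:
$$
\widehat\Omega_V(\psi_0)=W\cap\mathsf{U}=\exp(iJ).\eqno(S7)
$$

Write $J=\bigoplus_kJ_k$ with simple ideals $J_k$ and units $e_k$, and put $p_k=\tau(e_k)>0$. Then $\sum_kp_k=1$.
Since $\tau$ is tracial, $\langle a,b\rangle=\tau(a\circ b)$ on $J$, and this form satisfies the identity in (iii).
Distinct ideals have zero product, so they are orthogonal.
Also $\exp(iJ)=\bigoplus_k\exp(iJ_k)$, where each exponential is taken with the unit $e_k$.

By (i) and (ii), each $J_k$ is isomorphic to one of the algebras of Hermitian $s\times s$ matrices listed below.
By (iii), the isomorphism takes $\langle a,b\rangle/p_k$ to $\Tr(ab)/s$, since both forms equal one on the unit.
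It preserves powers, and therefore exponentials.
Hence $\exp(iJ_k)$ is a unitary copy of $\sqrt{p_k/s}$ times the set of exponentials of the model.
As in (S7), that set consists of all unitaries in the complex span of the model. The models are as follows.

(a) $\mathbb{R}$, which gives the phases.

(b) The real span of $I,\gamma_1,\dots,\gamma_{m-1}$. Its exponentials are $e^{i\theta}(x_0I+i\sum_jx_j\gamma_j)$ with $x$ a real unit vector. The matrices $I$ and $i\gamma_j$ are orthonormal for the normalized trace.

(c) The real symmetric matrices, whose complex span consists of all symmetric matrices.

(d) The Hermitian matrices, whose complex span consists of all matrices.

(e) The Hermitian $2n\times2n$ matrices with $a^T=\omega^{-1}a\omega$, where $\omega=i\sigma_y\otimes I_n$. Their complex span is defined by the same equation. The map $a\mapsto a\omega$ sends it isometrically onto the antisymmetric matrices and preserves unitarity.

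These are the five kinds of blocks, so $\Omega_V(\psi_0)$ is a Jordan set.

Conversely, the five sets $\Sigma$ are the manifolds $S^1$, $(S^1\times S^{m-1})/\mathbb{Z}_2$, $U(n)/O(n)$, $U(n)$ and $U(2n)/Sp(n)$.
Each is compact and connected, and has real dimension $m$.
So (\ref{jordan}) is a compact connected manifold of dimension $d$, and a Jordan set has dimension $d-1$.
Suppose an isometry $V$ masks a Jordan set containing $\psi_0$.
Then $\Omega_V(\psi_0)$ has dimension $d-1$ by Theorem 3, so it is itself a Jordan set.
A compact submanifold of a connected manifold of the same dimension is open and closed in it. The two sets are therefore equal. $\blacksquare$

\emph{Proof of Theorem 5-}
Let $V$ be any isometry that masks the Jordan set $\Omega$.
By Theorem 4 and its proof, we may identify $\cH$ with $W=J\oplus iJ$ and the vectors of $\Omega$ with $\exp(iJ)$.
We show that every Hermitian operator $Q$ with constant expectation on $\Omega$ lies in $\cS=\cS_A+\cS_B$.
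Then (\ref{M}) shows that the states masked by $V$ together with $\Omega$ are exactly those in its affine hull. Since $V$ is arbitrary, this proves the theorem.

By (\ref{iota}), for every $y\in\cA_h$ the forms $\tau(a^\dagger yb)$ and $\tau(a^\dagger by)$ on $W$ are represented by elements of $\cS_A$ and $\cS_B$, respectively.
For $x\in J$ let $\ell_x$ be the operator $b\mapsto x\circ b$. For $x,y\in J$ a direct expansion gives
$$
[\ell_x,\ell_y]\,b=\tfrac14[[x,y],b].\eqno(S8)
$$
Since $x$ and $i[x,y]$ belong to $\cA_h$, both $\ell_x$ and $i[\ell_x,\ell_y]$ belong to $\cS$.

Write $Q=R+iK$, where $R$ is a symmetric and $K$ an antisymmetric real operator on $J$. For $h\in J$ put $c=\cos(th)$ and $s=\sin(th)$. The function
$$
\langle e^{ith},Qe^{ith}\rangle=\langle c,Rc\rangle+\langle s,Rs\rangle+2\langle s,Kc\rangle
$$
is constant in $t$. Its terms of orders $t$, $t^2$ and $t^3$ give in turn
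$$
K1=0,\quad\langle h,Rh\rangle=\langle h^2,R1\rangle,\quad\langle Kh,h^2\rangle=0 .
$$
The second identity says that $R=\ell_{R1}$, so $R\in\cS$.
The trilinear form $\langle x\circ y,z\rangle$ is totally symmetric, so polarizing the third identity gives
$$
\langle Kx\circ y,z\rangle+\langle x\circ Ky,z\rangle+\langle x\circ y,Kz\rangle=0 .
$$
As $K$ is antisymmetric, it is a derivation of $J$. Equivalently, $[K,\ell_x]=\ell_{Kx}$ for all $x\in J$.

It remains to recall why $K$ is a linear combination of the operators $[\ell_x,\ell_y]$, a standard fact.
By (S8) these are antisymmetric derivations. Subtract from $K$ its Hilbert--Schmidt projection onto their span, and call the remainder $K'$. Then
$$
0=\Tr(K'[\ell_x,\ell_y])=\Tr([K',\ell_x]\ell_y)=\Tr(\ell_{K'x}\ell_y).
$$
Take $y=K'x$. Since $\ell_{K'x}$ is symmetric, it vanishes, and so $K'x=\ell_{K'x}1=0$.
Thus $iK\in\cS$, and $Q\in\cS$. $\blacksquare$

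\emph{Proof of Theorem 6-}
A finite-dimensional synchronous strategy for a two-player game with $q$ questions and $g$ answers has correlations $\tau(P_x^aP_y^b)$ \cite{PSSTW}.
Here $P_x^1,\dots,P_x^g$ are, for each question $x$, projections with sum $1$ in some $(\cA,\tau)$.
We use the following result of Ji \emph{et al.} \cite{MIP}.
From a Turing machine one can compute a game with rational question probabilities such that, if the machine halts, some strategy of this form wins with probability $1$.
If it does not halt, every such strategy wins with probability at most $1/2$.

Describe a strategy by the point $z\in[0,1]^\nu$ whose coordinates are $\tau(P_x^a)$ and $\tau(P_x^aP_y^b)$, for $x<y$ and $a,b<g$.
The correlations, and hence the winning probability, are rational affine functions of $z$.
The set $C$ of all such points is convex, as one sees by taking direct sums.

We first reduce membership of a rational point $z$ in $C$ to maskability.
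The device for forcing projections is adapted from Musat and R{\o}rdam \cite{MR}.
The point $z$ prescribes a real symmetric candidate for the Gram matrix of $1$ and the $P_x^a$ with $a<g$, where $\tau(P_x^aP_x^b)=\delta_{ab}\tau(P_x^a)$.
If this matrix is not positive semidefinite, then $z\notin C$.
Otherwise it is the Gram matrix of real vectors $e$ and $f_x^a$. Put $f_x^g=e-\sum_{a<g}f_x^a$.
Since $\langle e,f_x^a\rangle=\langle f_x^a,f_x^a\rangle$ for all $a\leq g$, the vectors
$$
e,\qquad v_x^a=e-2f_x^a,\qquad w_x^a=\tfrac15(3e+4iv_x^a)\eqno(S9)
$$
have norm one. Their Gram matrix has computable entries in $\mathbb{Q}+i\mathbb{Q}$.

If $z\in C$, the assignment $e\mapsto1$, $f_x^a\mapsto P_x^a$ is an isometry that sends all vectors (S9) to unitaries. They are then maskable by Lemma 1.
Conversely, suppose that they are maskable, and apply Lemma 1 with $\psi_0=e$.
Both $u=\iota v_x^a$ and $(3+4iu)/5$ are unitary. From
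$$
(3+4iu)^\dagger(3+4iu)=25+12i(u-u^\dagger)
$$
we get $u=u^\dagger$. Hence the elements $\iota f_x^a=(1-u)/2$ are projections, with sum $1$ for each $x$.
Since $\iota$ is an isometry, they realize the point $z$, so $z\in C$.

Next we show that a membership test for $C$ would decide the halting problem.
On deterministic strategies, the constant $1$ and the coordinates of $z$ are linearly independent products of indicator functions.
These finitely many rational points therefore span $\mathbb{R}^\nu$ affinely.
So one can compute a rational point $z_0$ and a rational $\eta>0$ with $z_0+[-\eta,\eta]^\nu\subseteq C$.
For $z\in C$ and rational $0<\epsilon<1$, the cube
$$
(1-\epsilon)z+\epsilon\big(z_0+[-\eta,\eta]^\nu\big)
$$
lies in $C$. It contains a point of the grid $\epsilon\eta\mathbb{Z}^\nu$, and this point differs from $z$ by at most $\epsilon$ in each coordinate.
By testing the finitely many grid points in $[0,1]^\nu$, one could approximate the supremum of the winning probability over $C$ to any prescribed accuracy.
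This would distinguish the value $1$ from values at most $1/2$, and so decide whether the machine halts. $\blacksquare$

\end{document}
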